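\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cir}{\mathbb S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fe}{\mathfrak e}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\en}{L^\infty_tL^2_x}
\newcommand{\Hh}{\dot H^{1/2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

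\title[2D cubic derivative Schr\"odinger equation]{Well-posedness, scattering and norm inflation for the 2D cubic derivative Schr\"odinger equation in the critical Sobolev space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equation $i\p_tu+\Delta u=|u|^2\va\cdot\nabla u+u^2\vb\cdot\nabla\bar u$ on $\R^2$ is globally well-posed for small data in the critical space $\Hh$ if and only if $\va=0$ or both $\va$ and $\vb$ are purely imaginary. In these cases smallness is needed only in $\dot B^{1/2}_{2,\infty}$, and solutions of finite mass scatter. In all other cases there is norm inflation in $\dot B^{1/2}_{2,q}$ for every $q>1$, while small data in $\dot B^{1/2}_{2,1}$ always scatter. No angular regularity is assumed. The main ingredients are a quadrilinear estimate that needs no global Strichartz bound, and the construction of waveguides of small critical norm.
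\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with small solutions of the cubic derivative Schr\"odinger equation in the plane,
\begin{align}\label{eq:main}
\begin{cases}
i\p_tu+\Delta u=N(u):=|u|^2\va\cdot\nabla u+u^2\vb\cdot\nabla\bar u,\\
u(0,x)=u_0(x),
\end{cases}
\end{align}
with $u:\R\times\R^2\to\C$ and $\va,\vb\in\C^2$. The scaling $u\mapsto\lambda^{1/2}u(\lambda^2t,\lambda x)$ preserves the equation. The critical spaces are therefore $\dot B^{1/2}_{2,q}$, $1\le q\le\infty$, and among them is the Sobolev space $\Hh=\dot B^{1/2}_{2,2}$.

The loss of a derivative in such equations is usually handled by local smoothing and maximal function estimates, following Kenig, Ponce and Vega \cite{KPV} and, at critical regularity, \cite{IK,BIKT}. In this way B.~Wang and Y.~Wang \cite{WW} obtained small data scattering for \eqref{eq:main} in $\dot B^{(n-1)/2}_{2,1}(\R^n)$, $n\ge3$. The maximal function estimate they use is false in the plane. There B.~Wang \cite{W} treated data in modulation spaces, and Guo \cite{Guo} proved scattering when both $u_0$ and its angular derivative $\p_\theta u_0$ are small in $\dot B^{1/2}_{2,1}$. Guo's theorem is the closest earlier result.

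More recently, Ifrim and Tataru \cite{IT} proved scattering for general cubic quasilinear flows in the plane, for small data in $H^2$, and in $H^s$ with $s>3/2$ under a condition which for \eqref{eq:main} reads $\re\va=\re\vb$. Bejenaru \cite{Bej} constructed a resolution space that carries the bilinear $L^2$ estimate without loss, and applied it to equations with null structure in critical $\ell^1$ Besov spaces. Critical Sobolev spaces were reached by Hirayama \cite{Hir} for the nonresonant nonlinearities $\p(\bar u^m)$.

The passage from $q=1$ to $q=2$ meets a real obstruction. A wave of high frequency feels the integral of $|u|^2\va$ along its path, and the $\Hh$ norm does not control the integral of $|u|^2$ over a line. In view of Mizohata's condition \cite{Miz}, one might expect well-posedness in $\Hh$ exactly when $\re\va=0$, since the integral then produces only a phase. In the plane this guess is wrong. The correct condition is
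\begin{align}\label{eq:cond}
\va=0\qquad\text{or}\qquad\re\va=\re\vb=0.
\end{align}

\begin{thm}\label{thm:wp}
Assume \eqref{eq:cond}. There is $\e_0>0$ such that the following holds on
\[\cD=\{u_0\in\Hh(\R^2):\norm{u_0}_{\dot B^{1/2}_{2,\infty}}\le\e_0\}.\]

(1) For $u_0\in\cD\cap H^\infty$, \eqref{eq:main} has a unique solution $u\in C(\R;H^\infty)$. For every $T$, the map $u_0\mapsto u$ extends uniquely to a continuous map $\cD\to C([-T,T];\Hh)$. Its values solve \eqref{eq:main}, and
\begin{align}\label{eq:bound}
\sup_{t\in\R}\norm{u(t)}_{\dot B^{1/2}_{2,q}}\les\norm{u_0}_{\dot B^{1/2}_{2,q}},\qquad1\le q\le\infty.
\end{align}

(2) If $u_0\in\cD$ and $\sum_{k\le0}2^{k/2}\norm{P_ku_0}_{L^2}<\infty$, then $e^{-it\Delta}u(t)$ converges in $\Hh$ as $t\to\pm\infty$. On $\cD\cap H^{1/2}$, continuous dependence and scattering hold in $H^{1/2}$.
\end{thm}

\begin{thm}\label{thm:ill}
Assume that \eqref{eq:cond} fails. For every $q>1$ and $\delta>0$ there are $0<T\le\delta$ and a solution $u\in C([0,T];H^\infty)$ of \eqref{eq:main} with
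\[\norm{u(0)}_{L^2}+\norm{u(0)}_{\dot B^{1/2}_{2,q}}\le\delta,\qquad\norm{u(T)}_{\dot B^{1/2}_{2,\infty}}\ge\delta^{-1}.\]
\end{thm}

At the remaining exponent $q=1$ no condition on the coefficients is needed, and the angular regularity in \cite{Guo} can be dropped.

\begin{thm}\label{thm:besov}
Let $\va,\vb\in\C^2$. If $u_0$ is small in $\dot B^{1/2}_{2,1}$, then \eqref{eq:main} has a global solution, unique in a small ball of a Banach space $\mathcal X\subset C_b(\R;\dot B^{1/2}_{2,1})$. It is a Lipschitz function of $u_0$ and scatters in $\dot B^{1/2}_{2,1}$.
\end{thm}

\begin{rem}
The three theorems decide, for every $\va$, $\vb$ and $q$, whether smooth solutions that start small in $\dot B^{1/2}_{2,q}$ remain small. The set $\cD$ contains data of arbitrarily large $\Hh$ norm. Theorem \ref{thm:besov} is a short by-product of our estimates, and it could presumably also be proved in the spaces of \cite{BIKT} or \cite{Bej}.
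\end{rem}

\begin{rem}
In Theorem \ref{thm:wp}, rough solutions are unique as limits of smooth ones, and $N(u)$ is defined by its Littlewood--Paley series. We do not prove unconditional uniqueness. We also do not know whether the low frequency condition for scattering, which holds for all data of finite mass, can be removed.
\end{rem}

We now describe the proofs. Theorem \ref{thm:ill} rests on the observation that, when $\va\ne0$ is imaginary, a low frequency background of tiny $\Hh$ norm can act on a fast wave as a confining potential. The trapped wave behaves like a one-dimensional wave, and it amplifies itself if $\re\vb\ne0$. The same construction shows that the $L^4_{t,x}$ Strichartz estimate can fail for the solutions in Theorem \ref{thm:wp}; see Remark \ref{rem:L4}.

For this reason we base Theorem \ref{thm:wp} on the interaction Morawetz identity of Planchon and Vega \cite{PV} (see also \cite{CGT}). As in \cite{IT}, we use it in a bootstrap with the frequency envelopes of \cite{Tao1}. The resulting bilinear estimates are not summable over the lowest frequency. We gain a power of that frequency by applying Tao's bilinear restriction theorem \cite{Tao2} on space-time cubes, where Strichartz estimates hold with logarithmic losses, and by summing over the cubes with the Morawetz estimate. (Bilinear restriction and localization to cubes are also combined in \cite{Bej}, for another purpose.) Finally, we bound the linearized flow by $\exp(C\norm{u_0}_{\dot B^{1/2}_{2,1}}^2)$. For this we cut space-time along the level sets of a function that increases along rays, as do the weights of Doi \cite{Doi}. The power $2$ is exactly what is needed to reach $\Hh$.

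\section{Definitions and Notations}

We write $L=i\p_t+\Delta$ and $f^y(t,x)=f(t,x-y)$. A free wave is a solution of $Lz=0$. The norm $\norm{\cdot}_p$ is that of $L^p(I\times\R^2)$, where $I$ is a compact interval; no constant depends on $I$. We fix a large absolute integer $M\ge100$, chosen in Lemma \ref{lem:cell}. Implicit constants may depend on $\va,\vb,M$, and $\e$ is small in terms of them.

Let $P_k$ be Littlewood--Paley projectors with radial nonnegative symbols supported in $2^{k-1}\le|\xi|\le2^{k+1}$. Take an even $\psi\in C_c^\infty((-1,1)^2)$, $\psi\ge0$, whose integer translates sum to $1$. We split
\[P_k=\sum_{Q\in\cQ_k}P_Q,\qquad P_Q=P_k\,\psi(2^{M-k}(D-\xi_Q)),\quad\xi_Q\in2^{k-M}\Z^2,\]
where $\cQ_k$ indexes the $O(1)$ nonzero terms, and put $f_Q=P_Qf$. It is always understood that $Q\in\cQ_k$, $Q'\in\cQ_{k'}$ and $Q_i\in\cQ_{k_i}$. A function is \emph{localized at $Q$} if its spatial Fourier support lies in the disc $Q^*=B(\xi_Q,2^{k-M+5})$. We then set $f^\sharp=|f|+2^{-k}|\nabla f|$.

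An \emph{average of mass $\mu$} is an expression $\int f_1^{y_1}\cdots f_m^{y_m}d\nu(y)$, where $\nu$ has total variation at most $\mu$ and some factors may be conjugated. For instance, if $f$ is localized at $Q$, then $\nabla f$ is an average of mass $O(2^k)$, with a Schwartz kernel at scale $2^{-k}$. Estimates that are invariant under translation of each factor pass to averages. We use this without further comment.

We call $Q,Q'$ \emph{separated} if $|\xi_Q-\xi_{Q'}|\ge2^{\max(k,k')-5}$, and \emph{close} otherwise. If they are close, then $|k-k'|\le2$ and $\xi_Q,\xi_{Q'}$ make an angle less than $1/10$. A quadruple $Q_1,\dots,Q_4$ is \emph{interacting} if, in some order, $\xi_1-\xi_2+\xi_3-\xi_4=0$ for some $\xi_i\in Q_i^*$. We denote by $j_1\le\dots\le j_4$ the $k_i$ in increasing order, so that $j_3=j_4+O(1)$. The quadruple is \emph{unbalanced} if $j_1\le j_4-20$, and \emph{balanced} otherwise.

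An unbalanced quadruple splits into two separated pairs, in each of which the larger index is $j_4+O(1)$. The smaller indices are $j_1$ and $j_2+O(1)$. Indeed, by symmetry let $k_1=j_1$ and $|\xi_2|\ge|\xi_4|$. Then $|\xi_1-\xi_2|=|\xi_3-\xi_4|\ge2^{j_4-3}$.

For $f\in C(I;L^2)$ let
\[\norm f_{V^2}^2=\norm f_{\en}^2+\sup_{t_0<t_1<\cdots}\sum_j\norm{e^{-it_{j+1}\Delta}f(t_{j+1})-e^{-it_j\Delta}f(t_j)}_{L^2_x}^2.\]
Then $\norm f_4\les\norm f_{V^2}\les\norm{f(t_0)}_{L^2_x}+\norm{Lf}_{L^{4/3}+L^1_tL^2_x}$; see \cite[Section 2]{HHK}. If $Q,Q'$ are separated, $\max(k,k')=O(1)$, and $f,g$ have Fourier supports in the doubles of $Q^*$ and $Q'^*$, then
\begin{align}\label{eq:tao}
\norm{fg}_{7/4}\les\norm f_{V^2}\norm g_{V^2}.
\end{align}
For free waves this holds with any exponent $p>5/3$ by \cite{Tao2}. The transference to $V^2$ is due to Candy and Herr \cite{CH}, and here it can be seen as follows. By \cite{HHK}, a function of unit $V^2$ norm is a sum $\sum_{n\ge0}f_n$ with $\norm{f_n}_{\en}\les2^{-n}$, where $f_n$ consists of $O(4^n)$ free waves on consecutive intervals. Khintchine's inequality gives $\norm{f_ng_m}_{17/10}\les1$, Bernstein's inequality gives $\norm{f_ng_m}_\infty\les2^{-n-m}$, and we interpolate.

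We measure forcing terms by
\[\norm F_{Y}=\sup\{\norm{Fz}_1:\ z\text{ is a free wave localized at }Q,\ \norm{z(0)}_{L^2_x}\le1\},\]
where $Q$ is clear from the context. Note that $\norm F_Y\les\norm F_{L^{4/3}+L^1_tL^2_x}$.

\begin{lem}\label{lem:Y}
(1) If the sets $E_n\subset I\times\R^2$ have bounded overlap, then $\sum_n\norm{1_{E_n}F}_Y^2\les\norm F_Y^2$.

(2) Let $\Pi_Q$ be the Fourier projection onto $Q^*$. Then $\norm{\Pi_Qf}_{V^2}\les\norm{f(t_0)}_{L^2_x}+\norm{Lf}_Y$.
\end{lem}

\begin{proof}
For free waves $z_n$ localized at $Q$, Khintchine's inequality gives
\[\sum_n\int_{E_n}|Fz_n|\les\int|F|\Big(\sum_n|z_n|^2\Big)^{1/2}\les\mathbb E\Big\|F\sum_n\pm z_n\Big\|_1\le\norm F_Y\Big(\sum_n\norm{z_n(0)}^2_{L^2_x}\Big)^{1/2}.\]
This proves (1). By duality, the increment of $e^{-it\Delta}\Pi_Qf$ over an interval $J$ is at most $\norm{1_JLf}_Y$. Hence (2) follows from (1).
\end{proof}

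\section{Bilinear and quadrilinear estimates}

Let $f,g\in C^1(I;L^2)$ have bounded Fourier support. Put $W=f(x)\bar g(y)$, $\nabla_+=\nabla_x+\nabla_y$, $\kappa=(x-y)/|x-y|$, and
\begin{align*}
d(f,g)&=\int_{\cir^1}\iint\delta(\omega\cdot(x-y))|\omega\cdot\nabla_+W|^2dxdyd\omega=2\iint\frac{|\kappa^\perp\cdot\nabla_+W|^2}{|x-y|}dxdy,\\
\cE(f,g)&=2\re\iint\overline{Lf(x)}\,g(y)\,\kappa\cdot\nabla_+W\,dxdy.
\end{align*}
The identity of \cite{PV}, with forcing terms, reads
\begin{align}\label{eq:PV}
\frac d{dt}\im\iint\bar W\kappa\cdot\nabla_+W\,dxdy=d(f,g)+\cE(f,g)+\cE(g,f).
\end{align}
The form of $\cE$ comes from $\nabla_+\kappa=0$. To check the term $d$, write $\kappa=\frac14\int\omega\operatorname{sgn}(\omega\cdot(x-y))d\omega$ and take $\omega=(1,0)$. For a free wave, the $x_2$-integrals $\rho,p,e$ of $|f|^2$, $\im\bar f\p_1f$, $|\p_1f|^2$ satisfy $\rho_t=-2p'$ and $p_t=-2e'+\rho'''/2$. So this direction contributes $\int(e_f\rho_g+\rho_fe_g+\frac12\rho_f'\rho_g'-2p_fp_g)dx_1$, which is its contribution to $d$.

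For $f$ localized at $Q$, let $h_f(t)\ge0$ be the least number such that, at time $t$,
\[|\cE(f,g)|\le\tfrac14d(f,g)+h_f(t)(2^k+2^l)\norm g_{L^2_x}^2\]
for all $l\in\Z$ and all $g\in L^2(\R^2)$ with Fourier support in $|\xi|\le2^{l+2}$. By the Cauchy--Schwarz inequality,
\begin{align}\label{eq:htriv}
h_f(t)\les\norm{f(t)}_{L^2_x}\norm{Lf(t)}_{L^2_x}.
\end{align}
Define
\[[f]^2=\norm f_{\en}^2+\int_Ih_f\,dt,\qquad\norm f_X=\inf\sum_i[f_i].\]
The infimum is over finite decompositions $f=\sum f_i$ into functions localized at $Q$. These quantities are invariant under space-time translations. For a free wave they are at most its $L^2_x$ norm.

\begin{lem}[Bilinear estimates]\label{lem:bil}
Let $f,g$ be localized at $Q,Q'$, with $k'\le k$ and $\norm f_X,\norm g_X\le1$. Then
\begin{align}\label{eq:half}
\norm{f\bar g}_{L^2_t\Hh}\les2^{k/2},\qquad\norm f_5\les2^{k/5},\qquad\norm f_{10}\les2^{3k/5}.
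\end{align}
If $|\omega\cdot(\xi_Q-\xi_{Q'})|\ge2^{k-6}$ on an arc $\Gamma\subset\cir^1$, then
\begin{align}\label{eq:line}
\int_I\int_\Gamma\iint\delta(\omega\cdot(x-y))|f(t,x)|^2|g(t,y)|^2dxdyd\omega dt\les2^{-k}.
\end{align}
If $Q,Q'$ are separated, then
\begin{align}\label{eq:bil}
\norm{fg}_2\les2^{(k'-k)/2}.
\end{align}
\end{lem}

\begin{proof}
Integrating \eqref{eq:PV} gives $\int_Id(f,g)\les2^k[f]^2[g]^2$. Since $(\int d)^{1/2}$ is subadditive in each argument, we get $\int_Id(f,g)\les2^k$.

Use coordinates in which $\omega=(1,0)$. For fixed $s$, the kernel $\p_s(f(s,x_2)\bar g(s,y_2))$ has rank at most two. Its trace $\p_s\int f\bar g(s,x_2)dx_2$ is therefore at most $\sqrt2$ times its $L^2_{x_2,y_2}$ norm. Plancherel's formula for the Radon transform now gives $\norm{f\bar g}_{\Hh}^2\les d(f,g)$. With $g=f$, Sobolev's inequality yields $\norm f_{L^4_tL^8_x}\les2^{k/4}$. The rest of \eqref{eq:half} follows by interpolation with $\en$ and $L^\infty$.

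For $\omega\in\Gamma$ the function $f(s,x_2)\bar g(s,y_2)$ has $s$-frequency $\ges2^k$, which gives \eqref{eq:line}. Bernstein's inequality in $y_2$ then gives \eqref{eq:bil}.
\end{proof}

The next lemma shows that real drifts and real potentials contribute little to $h_f$.

\begin{lem}[Linear estimates]\label{lem:err}
Let $w$ be localized at $Q$ and satisfy
\[Lw=iA\cdot\nabla w+Vw+F+\int g\,\p H\,d\nu,\]
where $A,V$ are real, $\p$ is a spatial derivative, and $\nu$ is a finite measure on a family of pairs $(g,H)$. Put
\begin{align*}
\fe(t)={}&\norm{Aw}_{L^2_x}^2+\norm{(|F|+|\nabla A||w|)w^\sharp}_{L^1_x}+2^{-k}\norm V_{\Hh}\norm{|w|^2}_{\Hh}\\
&+\int\norm H_{\Hh}\big(\norm{\bar gw}_{\Hh}+2^{-k}\norm{\bar g\nabla w}_{\Hh}\big)d|\nu|.
\end{align*}
Then $[w]^2\les\norm{w(t_0)}_{L^2_x}^2+\int_I\fe$. Moreover
\begin{align}\label{eq:mass}
\p_t|w|^2+\dv(2\im\bar w\nabla w-A|w|^2)=s,\qquad\norm{\vartheta*s(t)}_{L^\infty_x}\les_\vartheta\fe(t),
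\end{align}
for every $\vartheta$ that is homogeneous of degree $0$ and Lipschitz on $\cir^1$.
\end{lem}

\begin{proof}
Since $\int|\vartheta(x)-\vartheta(y)|^2|x-y|^{-3}dy\les|x|^{-1}$, Hardy's inequality shows that multiplication by $\vartheta$, or by a translate of it, is bounded on $\Hh(\R^2)$. We have
\[s=-|w|^2\dv A+2\im\bar wF+2\im\int\bar wg\,\p H\,d\nu,\]
so \eqref{eq:mass} follows. The choice $\vartheta=1$ controls $\norm w_{\en}$. It remains to prove $h_w\les\fe$.

Let $\tilde g$ be the test function in the definition of $h_w$, with $\norm{\tilde g}_{L^2_x}=1$. We treat the four parts of $Lw$ in $\cE(w,\tilde g)$. The part $F$ is bounded directly. For $g\,\p H$ we fix $y$ and use the multiplier property of $\kappa$. The part $Vw$ contributes
\[\iint V\kappa\cdot\nabla_+|W|^2=-\iint\kappa\cdot\nabla V(x)|w(x)|^2|\tilde g(y)|^2,\]
which is bounded in the same way.

For the drift, consider the real vector fields $Z_1=A(x)\cdot\nabla_x$ and $Z_2=\kappa\cdot\nabla_+$. Since $Z_2$ is divergence free, the contribution is
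\[2\im\iint Z_1\bar W\,Z_2W=-\im\iint\bar W\big([Z_1,Z_2]W+(\dv A)Z_2W\big).\]
Here $[Z_1,Z_2]=|x-y|^{-1}(A\cdot\kappa^\perp)\kappa^\perp\cdot\nabla_+-((\kappa\cdot\nabla)A)\cdot\nabla_x$. The terms containing $\nabla A$ are $\les(2^k+2^l)\fe$. The remaining term is at most
\[d(w,\tilde g)^{1/2}\Big(\iint\frac{|Aw(x)|^2|\tilde g(y)|^2}{|x-y|}\Big)^{1/2}\le\tfrac14d(w,\tilde g)+C2^l\norm{Aw}_{L^2_x}^2,\]
by Bernstein's inequality.
\end{proof}

We next formulate the local information that improves on \eqref{eq:bil}. Fix a Schwartz function $\phi$ with $\phi\ge1$ on $[-1,1]^2$ and $\hat\phi$ supported in $|\xi|\le2^{-M}$. For a square $S$ with centre $x_S$ and side $R$, and an interval $J$, put
\[\phi_S=\phi\Big(\frac{x-x_S}R\Big),\qquad m_f(J,S)^2=\frac1{|J|}\int_J\int\Big\langle\frac{x-x_S}R\Big\rangle^{-20}|f|^2dxdt.\]
A function $f$ localized at $Q$ is \emph{regular of size $\beta$} if $\norm f_X\les\beta$ and the following holds. For every $R\ge2^{-k}$, every grid of squares $S$ of side $R$, and every partition of $I$ into intervals $J$ of length at most $2^{-k}R$, there are numbers $e(J,S)$ with
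\begin{align}\label{eq:reg}
\norm{\phi_Sf}_{V^2(J)}\les(2^kR)^{1/200}\big(m_f(J,S)+e(J,S)\big),\qquad\sum_{J,S}e(J,S)^2\les\beta^2.
\end{align}
Observe that
\begin{align}\label{eq:comm}
\norm{[\Delta,\phi_S]f}_{L^1(J;L^2_x)}\les2^kR^{-1}|J|\,m_f(J,S)\le m_f(J,S).
\end{align}
In particular free waves are regular, with $e=0$.

\begin{lem}[Quadrilinear estimates]\label{lem:quad}
Let $f_1,\dots,f_4$ be localized at the members of an unbalanced interacting quadruple. If $\norm{f_i}_X\le1$, then
\begin{align}\label{eq:Q1}
\norm{f_1f_2f_3f_4}_1\les2^{(j_1+j_2)/2-j_4}.
\end{align}
If the $f_i$ are regular of size $1$, then also
\begin{align}\label{eq:Q2}
\norm{f_1f_2f_3f_4}_1\les2^{\frac{11}{20}(j_1-j_4)}.
\end{align}
\end{lem}

\begin{proof}
Let $(f_1,f_2)$ and $(f_3,f_4)$ be the two separated pairs, with $k_1=j_1$. Then \eqref{eq:Q1} follows from \eqref{eq:bil}. For \eqref{eq:Q2} we rescale to $j_4=0$ and put $R=2^{-j_1}$. We divide $I$ into intervals $J$ with $R/2\le|J|\le R$, or take $J=I$ if $|I|<R$.

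{\bf Step 1.} We claim that for either pair $(f,g)$,
\begin{align}\label{eq:coarse}
\sum_{J,S}m_f(J,S)^2m_g(J,S)^2\les1.
\end{align}
If $J=I$, this follows from the $\en$ bounds. Otherwise the sum is bounded by
\[CR^{-2}\int_{|s|\le R}\int\iint\jb{(x-y)/R}^{-10}|f(t,x)|^2|g(t+s,y)|^2dxdydt\,ds.\]
Choose an arc $\Gamma$ of length $1/10$ on which \eqref{eq:line} applies, and let $\omega_0$ be its centre. For $\omega\in\Gamma$,
\[\jb{z/R}^{-10}\les\int_\R\jb{r/R}^{-10}\delta(\omega\cdot(z-r\omega_0))dr.\]
We apply \eqref{eq:line} to $f$ and the space-time translates of $g$. The integral in $t,x,y$ is then $O(R)$, which proves \eqref{eq:coarse}.

{\bf Step 2.} Let $n_i(J,S)=\norm{\phi_Sf_i}_{V^2(J)}$. Since $m_{f_i}\les1$, \eqref{eq:reg} and \eqref{eq:coarse} give
\[\norm{n_1n_2}_{\ell^2}+\norm{n_3n_4}_{\ell^2}\les R^{1/100}.\]
By \eqref{eq:tao} and Bernstein's inequality,
\[\norm{f_3f_4}_{L^{7/4}(J\times S)}\les n_3n_4,\qquad\norm{f_1f_2}_{L^{7/3}(J\times S)}\les\norm{f_1f_2}_{L^2(J\times S)}^{6/7}(R^{-1}n_1n_2)^{1/7}.\]
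We multiply, sum by H\"older's inequality, and use $\norm{f_1f_2}_2\les R^{-1/2}$. The result is $O(R^{-4/7+2/175})$, which implies \eqref{eq:Q2}.
\end{proof}

\section{Global bounds for the cubic derivative NLS}

We begin with the Besov case, which needs only \eqref{eq:Q1}.

\begin{proof}[Proof of Theorem \ref{thm:besov}]
For $f$ localized at $Q$ put $[f]_*=[f]+\norm f_{V^2}$. Let $f_i$ be localized at $Q_i$, $k_1\le k_2\le k_3$. Let $F$ be $P_Q$ applied to the trilinear form of $N$ evaluated at $f_1,f_2,f_3$ in any order. It vanishes unless $k\le k_3+O(1)$. By \eqref{eq:Q1}, or by the $L^4$ bounds in the balanced case,
\[\norm{Fg}_1\les\Lambda[g]_*,\qquad\Lambda=2^{(k+k_1+k_2-k_3)/2}\prod[f_i]_*,\]
for $g$ localized at $Q$. Let $Lf=F$, $f(0)=0$. Lemma \ref{lem:Y} gives $\norm f_{V^2}\les\Lambda$, and Lemma \ref{lem:err} gives $[f]^2\les\Lambda[f]_*$. As $[f]$ is finite on compact intervals, we obtain, on all of $\R$,
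\[2^{k/2}[f]_*\les2^{k-k_3}\prod2^{k_i/2}[f_i]_*.\]
This can be summed over $Q$.

Let $\mathcal X$ be the space of sums $\sum f_n$, with $f_n$ localized at $Q_n$, normed by $\inf\sum2^{k_n/2}[f_n]_*$. It contains the free waves with data in $\dot B^{1/2}_{2,1}$, and its elements scatter in that space. The last estimate shows that the trilinear Duhamel operator is bounded on $\mathcal X$. It does not depend on the chosen decompositions, because by dominated convergence it is the limit of its values on frequency truncations of the arguments. The contraction principle completes the proof.
\end{proof}

In the rest of this section and in the next we assume \eqref{eq:cond}. Then $\re\va=0$, and the classical energy method applies: the top order terms $|u|^2\va\cdot\nabla|\p^\alpha u|^2$ and $u^2\vb\cdot\nabla(\p^\alpha\bar u)^2$ can be integrated by parts. Thus $H^\infty$ data give unique local solutions. They depend smoothly on the data and continue as long as they are bounded in $W^{1,\infty}$.

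Let $u$ be such a solution on $I$, and let $v\in C(I;H^\infty)$ solve the linearized equation
\begin{align}\label{eq:lin}
Lv=N'(u)v=|u|^2\va\cdot\nabla v+u^2\vb\cdot\nabla\bar v+2\re(\bar uv)\va\cdot\nabla u+2uv\,\vb\cdot\nabla\bar u.
\end{align}
We consider positive sequences with
\begin{align}\label{eq:env}
2^{-4}\le\frac{\beta_{k+1}}{\beta_k}\le2^{-1/5},\qquad c_k:=2^{k/2}\beta_k\le\e,\qquad2^{-3/10}\le\frac{\gamma_{k+1}}{\gamma_k}\le2^{-1/5}.
\end{align}
To treat $u$ and $v$ together, we let $(f,\gamma)$ stand for either $(u,\beta)$ or $(v,\gamma)$. In Lemmas \ref{lem:single}--\ref{lem:nonlin} we assume that
\begin{align}\label{eq:hyp}
\norm{u_Q}_X\le\beta_k,\qquad\norm{f_Q}_X\le\gamma_k\qquad\text{for all }Q.
\end{align}

Expanding all factors, we write $Lf_Q$ as a sum of \emph{cubic terms}. Each is localized at $Q$ and is an average, of mass $O(2^{k_3})$, of two pieces of $u$ and one piece of $f$. The pieces are localized at $Q_1,Q_2,Q_3$ with $k_1\le k_2\le k_3$, the quadruple $Q_1,Q_2,Q_3,Q$ is interacting, and $k_3=\max(k,k_2)+O(1)$. The \emph{weight} $\mathsf w$ of a term is its mass times the three bounds from \eqref{eq:hyp}. By \eqref{eq:env},
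\begin{align}\label{eq:weight}
\mathsf w\les\e^2\,2^{k_3-(k_1+k_2)/2}\,2^{(k-k_3)/5}\gamma_k.
\end{align}
If $f=u$, then $\e^2$ can be replaced by $c_{k_1}c_{k_2}$.

An unbalanced term is \emph{good} if \eqref{eq:weight} holds with the additional factor $2^{(k_2-k_3)/5}$. This is so if its mass is $O(2^{k_2})$. By the last condition in \eqref{eq:env}, it is also so if $f=v$ and the piece of $v$ is at $Q_1$ or $Q_2$. Put
\[u_<=P_{\le k-2M}u,\qquad A=A_k=-i|u_<|^2\va,\qquad B=u_<^2\vb,\]
so that $A$ is real. With $F_Q^b$ the sum of the balanced terms, we have
\begin{align}\label{eq:para}
Lf_Q=iA\cdot\nabla f_Q+B\cdot\nabla P_Q\bar f+F_Q^b+\text{good terms}.
\end{align}
Indeed, an unbalanced term can fail to be good only if the derivative falls on $f$ and both pieces of $u$ belong to $u_<$. The commutators of $P_Q$ with $A\cdot\nabla$ and $B\cdot\nabla$ give terms of mass $O(2^{k_2})$.

\begin{lem}\label{lem:single}
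Every cubic term $T$ satisfies
\begin{align}\label{eq:T2}
\norm T_2\les\e^22^k\gamma_k\,2^{(k_1-k_3)/100}2^{(k-k_3)/10}.
\end{align}
If $T$ is unbalanced and $g$ is localized at $Q$, then
\begin{align}\label{eq:T1}
\norm{Tg}_1\les\e^22^{7(k-k_3)/10}\gamma_k\norm g_X.
\end{align}
\end{lem}

\begin{proof}
If $k_2\le k_3-10$, then \eqref{eq:bil} and Bernstein's inequality give $\norm T_2\les2^{k_1+(k_2-k_3)/2}\mathsf w$, which suffices. Otherwise \eqref{eq:half} gives $\norm T_2\les2^{(3k_1+2k_3)/5}\mathsf w$, which suffices if $k>k_3-20$. If $k\le k_3-20$, then two of $Q_1,Q_2,Q_3$ are separated; we take $Q_1,Q_3$ when $k_1\le k_3-10$. Hence also
\[\norm T_2\les2^k\norm T_{L^2_tL^1_x}\les2^{k+(k_1-k_3)/2}\mathsf w.\]
The geometric mean of the last two bounds, with exponents $1/10$ and $9/10$, gives \eqref{eq:T2}. Finally, the right side of \eqref{eq:Q1} is $\sim2^{(k+k_1+k_2-3k_3)/2}$, which gives \eqref{eq:T1}.
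\end{proof}

In particular $\norm{Lf_Q}_2\les\e^22^k\gamma_k$. Given $\rho\ge1$, put $K=\log(2+\rho)$ and separate the terms with $k_3-\min(k,k_1)\le CK$ from the others. We obtain a splitting
\begin{align}\label{eq:split}
Lf_Q=F^b_Q+F_1+F_2,\qquad\norm{F_1}_Y\les K^2\gamma_k,\quad\norm{F_2}_2\les\rho^{-1/2}2^k\gamma_k.
\end{align}

\begin{lem}[Strichartz estimates with loss]\label{lem:L4}
For every interval $J\subset I$,
\[\norm{u_Q}_{L^4(J\times\R^2)}\les\beta_k\log^2(3+2^{2k}|J|).\]
If $\sigma_k:=\sum_{j\le k}c_j$ is finite and $0\in I$, then
\begin{align}\label{eq:V2}
\norm{u_Q-e^{it\Delta}u_Q(0)}_{V^2}\les\sigma_k^2(1+\sigma_k)^6\beta_k.
\end{align}
\end{lem}

\begin{proof}
Let $F=Lu_Q-F_Q^b$. By \eqref{eq:split} with $\rho=1+2^{2k}|J|$, we have $\norm{1_JF}_Y\les K_k\beta_k$, where $K_k=\log^2(3+2^{2k}|J|)$. Put
\[y_k(J)=\max_{Q\in\cQ_k}\beta_k^{-1}\norm{u_Q}_{L^4(J\times\R^2)}.\]
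Divide $J$ into at most $1+\e^{8/3}\sum_{|l-k|\le20}y_l(J)^4$ intervals $J'$ on which all these $y_l$ are at most $\e^{-2/3}$. Then $\norm{1_{J'}F_Q^b}_{4/3}\les\beta_k$, and so $\norm{1_{J'}u_Q}_4\les\beta_k+\norm{1_{J'}F}_Y$. Summing fourth powers with Lemma \ref{lem:Y}, we get
\[y_k(J)^4\les K_k^4+\e^{8/3}\sum_{|l-k|\le20}y_l(J)^4.\]
Since $K_{k+1}\sim K_k$, and $\sup_ky_k<\infty$ for smooth $u$, it follows that $y_k\les K_k$.

Next, $\sigma_{k+1}\le2^{3/10}\sigma_k$. So \eqref{eq:T1}, with $c_{k_1}c_{k_2}$ in place of $\e^2$, sums to $\norm F_Y\les\sigma_k^2\beta_k$. The argument above then applies with $K_k=1+\sigma_k^2$. It gives $\norm{F_Q^b}_{4/3}\les c_k^2(1+\sigma_k)^6\beta_k$, and \eqref{eq:V2} follows.
\end{proof}

We will handle the balanced terms under either of two hypotheses:
\begin{itemize}
\item[(B1)] $f=u$ and $\re\va=\re\vb=0$;
\item[(B2)] $\norm{F_Q^b}_{4/3}\les\e\gamma_k$ and $\norm{F_Q^bf_Q^\sharp}_1\les\e\gamma_k^2$ for all $Q$.
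\end{itemize}
Under (B1), let $\tilde u=\sum_{|j-k|\le30}P_ju$ and $V=\re(\bar{\tilde u}(\va-\vb)\cdot\nabla\tilde u)$. We claim that
\begin{align}\label{eq:bal}
F_Q^b=Vu_Q+F^c,
\end{align}
where $F^c$ is a superposition, of total mass $O(1)$, of the functions $\tilde u^{y_3}\p(\tilde u^{y_1}\bar{\tilde u}^{y_2})$.

To see this, regard $F_Q^b$ and $Vu_Q$ as trilinear forms in $(u,\bar u,u)$, with output frequency $\xi_1-\xi_2+\xi_3$. Their symbols are smooth at scale $2^k$, of size $2^k$, and supported in $|\xi_i|\sim2^k$. On the diagonal $\xi_1=\xi_2=\xi_3=\xi$ both equal $i(\va-\vb)\cdot\xi$ times the symbol of $P_Q$, because this number is real. The same is true of the symbols when the forms are written in terms of $\tilde u$. By Taylor's formula their difference is $(\xi_1-\xi_2)\cdot m_1+(\xi_3-\xi_2)\cdot m_2$, where $m_1,m_2$, after a harmless cutoff, have kernels of mass $O(1)$. This proves \eqref{eq:bal}.

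\begin{lem}\label{lem:reg}
Under (B1) or (B2), $f_Q$ is regular of size $\gamma_k$.
\end{lem}

\begin{proof}
Under (B2) we put $V=0$ and $F^c=F^b_Q$. Use \eqref{eq:split} with $\rho=2^kR$. On $J$, the function $g=\phi_Sf_Q$ satisfies
\[Lg=Vg+H,\qquad H=\phi_S(F_1+F_2+F^c)+[\Delta,\phi_S]f_Q.\]
Let
\[e'(J,S)=\norm{1_J\phi_SF_1}_Y+\norm{1_J\phi_SF_2}_{L^1_tL^2_x}+\norm{1_J\phi_SF^c}_{4/3}.\]
Then $\norm{e'}_{\ell^2}\les K^2\gamma_k$. For $F_1$ this follows from Lemma \ref{lem:Y}(1), and for $F_2$ from $|J|\le2^{-2k}\rho$. For $F^c$ it is clear under (B2). Under (B1) we bound $\tilde u^{y_3}$ in $L^4(J\times\R^2)$ by Lemma \ref{lem:L4}, and square-sum the other factor, whose $L^2$ norm is $O(2^k\beta_k^2)$ by \eqref{eq:half}.

Choose $t_0\in J$ with $\norm{g(t_0)}_{L^2_x}\les m_{f_Q}(J,S)$, and let $Lg_1=H$, $g_1(t_0)=g(t_0)$. Since $\phi_SF_1$ is localized at $Q$, Lemma \ref{lem:Y} and \eqref{eq:comm} give
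\[\norm{g_1}_{V^2(J)}\les n:=m_{f_Q}(J,S)+e'(J,S).\]
The remainder $g_2=g-g_1$ solves $Lg_2=Vg_2+Vg_1$, and $\mu:=1+\norm{1_JV}_2\les K^4$ by Lemma \ref{lem:L4}. As $V$ is real, $\norm{g_2}_{\en}^2\les\mu n\norm{g_2}_{V^2}$ on $J$. Dividing $J$ into $O(\mu^2)$ intervals on which $V$ is small in $L^2$, we also get $\norm{g_2}_{V^2}\les\mu^2(\norm{g_2}_{\en}+n)$. Hence $\norm g_{V^2(J)}\les\mu^5n$, which implies \eqref{eq:reg}.
\end{proof}

The term $B\cdot\nabla P_Q\bar f$ in \eqref{eq:para} is nonresonant, and we remove it by a normal form, in the spirit of \cite{Sh}. Define
\[m=-\tfrac12\nabla\Delta^{-1},\qquad r_Q=B\cdot mP_Q\bar f,\qquad w_Q=f_Q+r_Q.\]

\begin{lem}[Nonlinear estimates]\label{lem:nonlin}
Assume (B1) or (B2). If $f=v$, assume also that each $u_Q$ is regular of size $\beta_k$. Then
\begin{gather}
[r_Q]+2^k\norm{r_Q}_2+\norm{r_Q}_4\les\e^2\gamma_k,\label{eq:r}\\
Lw_Q=iA\cdot\nabla w_Q+F_Q^b+F_Q^r,\qquad\norm{F_Q^r}_Y\les\e^2\gamma_k.\label{eq:w}
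\end{gather}
Lemma \ref{lem:err} applies to $w_Q$ with $\int_I\fe\les\e\gamma_k^2$. Consequently
\begin{align}\label{eq:improve}
\norm{f_Q}_X\le[w_Q]+[r_Q]\les\norm{f_Q(t_0)}_{L^2_x}+\e^{1/2}\gamma_k.
\end{align}
\end{lem}

\begin{proof}
We drop the index $Q$ from $r,w,F^r$. Throughout, $g$ is localized at $Q$.

{\bf Step 1.} The correction. Putting the lower frequency factor in $L^\infty$ and using \eqref{eq:bil}, we get
\begin{align}\label{eq:low}
\norm{u_<^2g}_2+2^{-k}\norm{u_<\nabla u_<\,g}_2\les\e^2\norm g_X.
\end{align}
By Bernstein's inequality, \eqref{eq:half} and \eqref{eq:T2},
\[\norm{u_<}_\infty\les\e2^{k/2},\qquad\norm{u_<}_{10}\les\e2^{k/10},\qquad\norm{Lu_<}_2\les\e^32^{k/2}.\]
Since $L\bar f=2\Delta\bar f-\overline{Lf}$, we have $Lr=-B\cdot\nabla P_Q\bar f+R_1+R_2$, where
\begin{align*}
R_1&=2\textstyle\sum_j\p_jB\cdot\p_jmP_Q\bar f+2(\nabla u_<\cdot\nabla u_<)\,\vb\cdot mP_Q\bar f,\\
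R_2&=-B\cdot mP_Q\overline{Lf}+2u_<(Lu_<)\,\vb\cdot mP_Q\bar f.
\end{align*}
Here $R_1$ is a sum of good terms. The bounds above give $\norm r_{\en}+2^k\norm r_2\les\e^2\gamma_k$, and show that $R_1$, $R_2$ and $Lr$ are $O(\e^22^k\gamma_k)$ in $L^2$. Now \eqref{eq:r} follows from \eqref{eq:htriv} and interpolation.

{\bf Step 2.} The remainder. By \eqref{eq:para}, $F^r$ consists of $R_2$, $-iA\cdot\nabla r$ and good terms, and $\norm{F^r}_2\les\e^22^k\gamma_k$. We claim that
\begin{align}\label{eq:Fr}
\norm{F^rg}_1+\norm{\nabla A\,f_Qg}_1\les\e^2\gamma_k\qquad\text{if $g$ is regular of size }1.
\end{align}
For $A\cdot\nabla r$ and the first term of $R_2$ we use \eqref{eq:low}. The second term of $R_2$ contributes
\[\les\norm{Lu_<}_2\norm{u_<}_{10}\norm{mP_Q\bar f}_5\norm g_5\les\e^4\gamma_k.\]
It remains to sum the good terms, which include those of $\nabla A\,f_Q$. For a good term $T$, \eqref{eq:T1} improves to $\norm{Tg}_1\les\e^22^{-|k-k_2|/5}\gamma_k$. If $k_1\le k$, then $j_1=k_1$ and $j_4-j_2=|k-k_2|+O(1)$. By Lemma \ref{lem:reg} we may use \eqref{eq:Q2} instead of \eqref{eq:Q1}, which gives the further factor
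\[\min\big(1,2^{(k_1-k_3)/20+|k-k_2|/2}\big).\]
There are at most $|k-k_2|$ values of $k_1>k$. So the sum over $k_1$ costs only a factor $1+|k-k_2|$, and the sum over $k_2,k_3$ converges. This proves \eqref{eq:Fr}. Taking $g$ free gives \eqref{eq:w}.

{\bf Step 3.} The bound for $\fe$. We have $\norm w_X\les\gamma_k$, so $\norm{Aw}_2^2\les\e^4\gamma_k^2$. Apply \eqref{eq:Fr} to the translates of $f_Q$. To replace $f_Q$ by $w$, pair $r$ or $r^\sharp$ in $L^2$ with the remaining factors. This gives
\[\norm{(|F^r|+|\nabla A||w|)w^\sharp}_1\les\e^2\gamma_k^2.\]
Under (B2), we get $\norm{F^b_Qw^\sharp}_1\les\e\gamma_k^2$ in the same way.

Under (B1), write $F^b_Q=Vw+F^c-Vr$. By \eqref{eq:half}, the terms $Vw$ and $F^c$ contribute $O(2^k\beta_k^4)=O(\e^2\beta_k^2)$ to $\int\fe$. Also $\norm{Vrw^\sharp}_1\le\norm r_2\norm{Vw^\sharp}_2\les\e^4\beta_k^2$, by the $L^5$ and $L^{10}$ bounds. Lemma \ref{lem:err} now gives \eqref{eq:improve}.
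\end{proof}

For $0\ne u_0\in\cD$ and a large constant $C_0$, we set
\begin{align}\label{eq:beta}
\beta_k=C_0\sum_{l\ge k}2^{(l-k)/5}\norm{P_lu_0}_{L^2}+C_0\sum_{l<k}2^{4(l-k)}\norm{P_lu_0}_{L^2}.
\end{align}
It satisfies \eqref{eq:env} with $\e\sim C_0\e_0$, and $\norm{2^{sk}\beta_k}_{\ell^q}\les C_0\norm{u_0}_{\dot B^s_{2,q}}$ for $1/2\le s\le3$.

\begin{lem}[Global bounds]\label{lem:global}
If $C_0$ is large and $\e_0$ is small, then for $u_0\in\cD\cap H^\infty$ the solution is global. On every interval, $(u,\beta)$ satisfies \eqref{eq:hyp} and one of (B1), (B2).
\end{lem}

\begin{proof}
On $[-T,T]$ let $E(T)=\sup_Q\beta_k^{-1}([w_Q]+[r_Q])$, where $f=u$. If $\va=0$, add $\sup_Q\beta_k^{-1}\norm{u_Q}_4$ to $E$. Since $u\in C(H^\infty)$ and $\beta_k\ges_{u_0}\min(1,2^{-4k})$, \eqref{eq:htriv} shows that $E$ is continuous. Also $E(0)\les C_0^{-1}$.

Suppose $E(T)\le1$. Then \eqref{eq:hyp} holds. If $\va=0$, the $L^4$ bounds imply (B2); otherwise (B1) holds. So \eqref{eq:improve} applies. If $\va=0$, then $A=0$, and \eqref{eq:r}, \eqref{eq:w} and Lemma \ref{lem:Y} bound $\norm{u_Q}_4$ by the right side of \eqref{eq:improve} as well. Thus $E(T)\les C_0^{-1}+\e^{1/2}$, with a constant independent of $C_0$. By continuity $E\le1/2$ as long as the solution exists. Hence $u$ is bounded in $\Hh\cap\dot H^3\subset W^{1,\infty}$, and it is global.
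\end{proof}

\section{The linearized equation and rough solutions}

In this section we finish the proof of Theorem \ref{thm:wp}. The main step is the following.

\begin{thm}\label{thm:lin}
Let $u_0\in\cD\cap H^\infty$, and let $v\in C(\R;H^\infty)$ solve \eqref{eq:lin}. Then for all $t,t'$,
\[\norm{v(t)}_{\dot H^{1/4}}\le C\exp\big(C(1+\norm{u_0}_{\Hh}^2)\norm{u_0}_{\dot B^{1/2}_{2,1}}^2\big)\norm{v(t')}_{\dot H^{1/4}}.\]
\end{thm}

Let $\beta$ be given by \eqref{eq:beta}, and put $\sigma=\sum_kc_k$. We keep the notation $w_Q,r_Q,\fe_Q$ for $f=u$, and write $w^v_Q,r^v_Q$ for $f=v$. Fix $Q$, and let
\[\omega_0=\frac{\xi_Q}{|\xi_Q|},\qquad\vartheta(x)=\int_{|\omega-\omega_0|\le1/10}1_{\omega\cdot x>0}\,d\omega,\qquad\varphi_j(x)=2^{2j}\jb{2^jx}^{-10}.\]
With $\rho_j=\sum_{Q''\in\cQ_j}|w_{Q''}|^2$, define
\[\tau=\sum_{j\le k-2M+2}\alpha_j\,\vartheta*\varphi_j*\rho_j,\qquad\alpha_j=\frac{2^j\sigma}{c_j+2^{(j-k)/2}\sigma},\qquad G=G_Q=\omega_0\cdot\nabla\tau.\]
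For $Q'$ close to $Q$, we claim that
\begin{gather}
|\nabla\tau|\le2G,\qquad\xi_{Q'}\cdot\nabla\tau\ge2^{k-2}G,\qquad|\Delta\tau|\les2^kG,\qquad G^y\les\jb{2^ky}^{10}G,\label{eq:G1}\\
|A_{k'}|\les G\les\e^22^k,\qquad\norm{G^{1/2}w_{Q'}}_{L^2(\R^3)}^2\les2^{-k}\sigma^2\beta_k^2,\label{eq:G2}\\
|\p_t\tau|\le C_12^{k-2M}G+\ell(t),\qquad\textstyle\int_\R\ell\les\sigma^2,\label{eq:G3}
\end{gather}
where $C_1$ does not depend on $M$, and $\ell$ does not depend on $Q$.

Indeed, \eqref{eq:G1} follows from $\nabla\vartheta=\int\omega\,\delta(\omega\cdot x)d\omega$ and the form of $\varphi_j$. For \eqref{eq:G2}, note that
\[2^{-j}\varphi_j\les\omega_0\cdot\nabla\vartheta*\varphi_j\les2^j.\]
A function $g$ of frequency $O(2^j)$ satisfies $|g|^2+2^{-2j}|\nabla g|^2\les\varphi_j*|g|^2$, and $\varphi_j*\varphi_j\les\varphi_j$. Hence $\sum_{\cQ_j}|r_{Q''}|^2\les\e^4\sum_{\cQ_j}\varphi_j*|u_{Q''}|^2$, and after absorbing this term we get $|P_ju|^2\les\varphi_j*\rho_j$. Since $\sum_j2^j\alpha_j^{-1}\les1$, the Cauchy--Schwarz inequality gives $|A_{k'}|\les G$. Next, $G\les\sum_j2^j\alpha_j\beta_j^2\les\e^22^k$. The $L^2$ bound follows from \eqref{eq:line} and $\sum_j\alpha_j\beta_j^2\le\sigma^2$.

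Finally, \eqref{eq:G3} follows from \eqref{eq:mass}. The modulus of the flux of $\rho_j$, convolved with $\varphi_j$, is at most an absolute constant times $2^j\varphi_j*\rho_j$. The sources give
\[\ell=C\sigma\sum_{j\in\Z}2^jc_j^{-1}\sum_{Q''\in\cQ_j}\fe_{Q''},\]
whose integral is $O(\sigma^2)$ by Lemma \ref{lem:nonlin}.

We now show that Strichartz estimates hold without loss on the sets
\[\Omega_n=\{(t,x)\in I\times\R^2:|\tau-n|\le1/2\},\qquad n\in\Z.\]

\begin{lem}\label{lem:cell}
Let $\int_I\ell\le1$, and let $Q'$ be close to $Q$. Suppose that $g$ has Fourier support in $B(\xi_{Q'},2^{k'-M+4})$ and $Lg=iA_{k'}\cdot\nabla g+F$. Then
\begin{align}
\Big(\sum_n\norm{g^y}_{L^4(\Omega_n)}^2\Big)^{1/2}&\les\jb{2^ky}^{15}\big(\norm g_{\en}+\norm F_Y+2^{k/2}\norm{G^{1/2}g}_2\big),\label{eq:C1}\\
\sup_n\norm g_{L^4(\Omega_n)}&\les\norm g_{\en}+\norm F_Y+\norm{(|F|+|\nabla A_{k'}||g|)g}_1^{1/2}.\label{eq:C2}
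\end{align}
\end{lem}

\begin{proof}
{\bf Step 1.} Local smoothing. Take $\Psi$ with $0\le\Psi'\in C_c^\infty(\R)$ and $\Psi'\ge1$ on $[-2,2]$. Let
\[\Lambda=\sup_{n,y}\norm{(\Psi'(\tau-n)G)^{1/2}g^y}_2.\]
Multiplying the identity \eqref{eq:mass} for $g^y$ by $\Psi(\tau-n)$ and integrating, we get
\[\int\Psi'(\tau-n)\big[(\p_t\tau-A_{k'}^y\cdot\nabla\tau)|g^y|^2+2\nabla\tau\cdot\im\bar g^y\nabla g^y\big]\les\norm g_{\en}^2+\norm s_1.\]
Write $\nabla g=i\xi_{Q'}g+(\nabla-i\xi_{Q'})g$. The second summand is an average of mass $C_22^{k-M}$, with $C_2$ absolute. By \eqref{eq:G1}--\eqref{eq:G3}, the supremum of the left side over $n,y$ is at least
\[\big(\tfrac12-C_12^{-2M}-4C_22^{-M}-O(\e^2)\big)2^k\Lambda^2-O(\norm g_{\en}^2).\]
We fix $M$ so that the bracket exceeds $1/4$ for small $\e$. Then
\begin{align}\label{eq:smooth}
2^{k/2}\Lambda\les\norm g_{\en}+\norm s_1^{1/2}.
\end{align}
The same argument applies to free waves localized at $Q'$. Writing $1_n$ for the indicator of $\{|\tau-n|\le2\}$, we deduce that $\norm{1_nG^{1/2}H}_Y\les2^{-k/2}\norm{1_nH}_2$ for every $H$.

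{\bf Step 2.} Cutting off. Let $\chi_n=\chi(\tau-n)$, where $\chi\ge0$ is smooth, equals $1$ on $[-1,1]$, and vanishes outside $[-2,2]$. By \eqref{eq:G1}--\eqref{eq:G3},
\[|L(\chi_ng^y)|\les1_n\big(|F^y|+\ell|g^y|+\jb{2^ky}^{10}2^kG(g^y)^\sharp\big).\]
By Lemma \ref{lem:Y} and Step 1, $\norm{\Pi_{Q'}(\chi_ng^y)}_4$ is bounded by a constant times
\[\norm{\chi_ng^y(t_0)}_{L^2_x}+\norm{1_n(|F^y|+\ell|g^y|)}_Y+\jb{2^ky}^{10}2^{k/2}\norm{1_nG^{1/2}(g^y)^\sharp}_2.\]
Note that $\norm{\ell g}_Y\le\norm g_{\en}$. By Lemma \ref{lem:Y}(1) and the last bound in \eqref{eq:G1}, the $\ell^2_n$ norm of this expression is controlled by the right side of \eqref{eq:C1}. By \eqref{eq:smooth}, its $\ell^\infty_n$ norm is controlled by $\jb{2^ky}^{10}$ times the right side of \eqref{eq:C2}.

It remains to remove $\Pi_{Q'}$. Take a Schwartz function $\eta\ge0$ at scale $2^{M-k'}$, with integral $1$ and Fourier support in $|\xi|\le2^{k'-M}$. Since $|\nabla\tau|\les\e^22^k$, we have $\eta*\chi_n\ge1/2$ on $\Omega_n$. The function $(\eta*\chi_n)g^y$ is localized at $Q'$, so
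\[(\eta*\chi_n)g^y=\int\eta(y')\big[\Pi_{Q'}(\chi_ng^{y-y'})\big]^{y'}dy'.\]
Minkowski's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Consider the measure
\[\Theta(I)=\int_I\ell+\e^{-2}\sum_{Q,Q'\text{ close}}2^{2k}\norm{G_Q^{1/2}w_{Q'}}_{L^2(I\times\R^2)}^2.\]
By \eqref{eq:G2} and \eqref{eq:G3}, $\Theta(\R)\les\sigma^2(1+\e^{-2}\sum c_k^2)$, and $\e$ is a fixed constant. So it suffices to prove $\norm{v(t)}_{\dot H^{1/4}}\les\norm{v(t_0)}_{\dot H^{1/4}}$ for $t,t_0$ in a compact interval $I$ with $\Theta(I)\le1$.

First we estimate $u$ on $I$. Let $\mu=\sup_Q2^{k/2}\norm{u_Q}_4$. By \eqref{eq:w} and \eqref{eq:C1},
\[\Big(\sum_n\norm{w_{Q'}^y}_{L^4(\Omega_n)}^2\Big)^{1/2}\les\jb{2^ky}^{15}2^{-k/2}(\e+\mu^3).\]
With \eqref{eq:r} this gives $\mu\les\e+\mu^3$. The same holds on subintervals, so $\mu\les\e$ by continuity.

Now put $\gamma_k=2^{-k/4}\sum_l2^{-|k-l|/20}2^{l/4}\norm{P_lv(t_0)}_{L^2}$. Let $E$ be the least constant such that, for all close $Q,Q'$ and all $y$,
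\begin{align}\label{eq:E}
[w_Q^v]+[r_Q^v]\le E\gamma_k,\qquad\norm{u_{Q'}^yv_Q}_2\le\e^{1/2}E\,2^{-k/2}\gamma_k\jb{2^ky}^{15}.
\end{align}
It is finite because $u$ and $v$ are smooth. By \eqref{eq:bil}, the second bound also holds for separated pairs with $|k-k'|\le40$. The kernels in $F_Q^b$ decay rapidly, so \eqref{eq:E} and $\mu\les\e$ imply (B2) for $(v,E\gamma)$. Lemma \ref{lem:nonlin} gives
\[[w_Q^v]+[r_Q^v]\les(1+\e^{1/2}E)\gamma_k.\]
Together with \eqref{eq:C2}, that lemma also gives $\sup_n\norm{w_Q^v}_{L^4(\Omega_n)}\les E\gamma_k$. Therefore
\[\norm{w_{Q'}^yw_Q^v}_2^2\le\sum_n\norm{w_{Q'}^y}_{L^4(\Omega_n)}^2\norm{w_Q^v}_{L^4(\Omega_n)}^2\les\big(\e E2^{-k/2}\gamma_k\jb{2^ky}^{15}\big)^2.\]
The products containing a correction $r$ obey the same bound, by \eqref{eq:r} and Bernstein's inequality. Hence $E\les1+\e^{1/2}E$, and so $E\les1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
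For smooth data, global existence and \eqref{eq:bound} follow from Lemma \ref{lem:global}. For $u_0\in\cD$, let $u^n$ be the solution with data $u_0^n=\sum_{-10n\le k\le n}P_ku_0$. Since $(2^{k/2}\norm{P_ku_0}_{L^2})\in\ell^2$, we have
\[\norm{u_0^n}_{\dot B^{1/2}_{2,1}}^2=o(n),\]
uniformly for $u_0$ in a compact subset of $\cD$. For any solution $\tilde u$ with data on the segment from $u_0^n$ to $u_0^{n+1}$, the linearized flow therefore has norm $e^{o(n)}$ on $\dot H^{1/4}$.

The derivative of the data along this segment is $P_{n+1}u_0+z_0$, where $z_0$ has frequency $\sim2^{-10n}$. The first summand is $O(2^{-n/4})$ in $\dot H^{1/4}$. For $z=e^{it\Delta}z_0$, Lemma \ref{lem:global} and Sobolev's inequality give
\[\norm{N'(\tilde u)z}_{H^1}\les\norm z_{W^{2,\infty}}\norm{\tilde u}_{W^{2,4}}^2\les2^{-5n}2^{4n}\norm{u_0}_{\Hh}^2.\]
By Duhamel's formula for \eqref{eq:lin}, and integration along the segment,
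\[\sup_{|t|\le T}\norm{u^{n+1}-u^n-z}_{\dot H^{1/4}}\le(1+T)e^{o(n)}2^{-n/4}.\]
Thus each $P_ku^n$ converges in $C([-T,T];L^2)$. All $u^n$ satisfy \eqref{eq:hyp} with the sequence \eqref{eq:beta} of $u_0$, so $u^n$ converges in $C([-T,T];\Hh)$. The convergence is uniform on compact subsets of $\cD$, and each $u^n$ depends continuously on $u_0$. Hence the limit $u$ is a continuous function of $u_0$.

The limit satisfies \eqref{eq:bound} and is the classical solution if $u_0\in H^\infty$. By \eqref{eq:T2}, the series of cubic terms for $Lu^n_Q$ converges in $L^2$ uniformly in $n$. We can pass to the limit term by term, so $u$ solves \eqref{eq:main}. This proves (1).

Under the hypothesis of (2), $\sigma_k$ is finite, and \eqref{eq:V2} passes to the limit. Each $e^{-it\Delta}u_Q(t)$ then has limits at $\pm\infty$, and $(c_k)\in\ell^2$ gives convergence in $\Hh$. If $u_0$ lies in a bounded subset of $H^{1/2}$, then $\beta_k\les2^{-k/5}$ and $\sigma_k\les2^{3k/10}$ for $k\le0$. The right side of \eqref{eq:V2} is then $O(2^{2k/5})$. This controls the low frequencies in $L^2$, uniformly in time, and gives the assertions in $H^{1/2}$.
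\end{proof}

\section{Norm inflation}

In this section we prove Theorem \ref{thm:ill}. Rescaling by a large power of $2$ makes $T$ and the $L^2$ norm small, so we only need to consider the Besov norms.

Take a real Schwartz function $\eta$ on $\R$, with $\eta(0)=1$ and Fourier support in $1\le|\xi|\le2$. Put
\begin{align}\label{eq:gm}
g_m(x)=\frac1m\sum_{j=1}^m\eta(2^{-j}x),\qquad\text{so that}\quad\norm{g_m}_{\dot B^{1/2}_{2,q}(\R)}\les m^{1/q-1}\to0.
\end{align}
On the other hand $g_m\to1$ in $C^\infty_{loc}$, and $\hat g_m$ is bounded in $L^1$ and supported in $[-1,1]$. The following lemma describes the growth of a confined wave. It is a dimension reduction of the kind familiar from \cite{BMSW}.

\begin{lem}\label{lem:guide}
Let $h=\operatorname{sech}x_2$ and $\re\gamma>0$. For every $\delta>0$, the equation
\begin{align}\label{eq:guide}
L\psi=(1-2h^2)\psi+i\gamma|\psi|^2\psi
\end{align}
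has a solution in $C([0,T];H^\infty)$, for some $T$, with $\norm{\psi(0)}_{L^2}\le\delta$ and $\norm{\psi(T)}_{L^2}\ge\delta^{-1}$.
\end{lem}

\begin{proof}
The operator $H=-\p_2^2+1-2h^2$ satisfies
\[Hh=0,\qquad H(\tfrac13h\log h)=h^3-\tfrac23h.\]
Let $w_0\in C_c^\infty(\R)$ be small in $L^2$, with $|w_0|$ equal to its positive maximum on an interval. Let $\p_sw=\frac23\gamma|w|^2w$, $w(0)=w_0$. Then $|w|^2=|w_0|^2/(1-\frac43s|w_0|^2\re\gamma)$. So $\norm{w(S)}_{L^2}$ is as large as we wish for some $S$ before the blow-up time. For small $\nu>0$ put
\[\psi^a=\nu^{1/2}wh-\tfrac i3\gamma\nu^{3/2}|w|^2w\,h\log h,\qquad w=w(\nu t,\nu x_1).\]
In \eqref{eq:guide} the terms of order $\nu^{1/2}$ and $\nu^{3/2}$ cancel. On $[0,S/\nu]$ the residual is thus $O(\nu^2)$ in $H^2$, while $\norm{\psi^a}_{W^{2,\infty}}=O(\nu^{1/2})$.

The group $e^{-it(H-\p_1^2)}$ is uniformly bounded on $H^2$. For the solution with $\psi(0)=\psi^a(0)$, the error $e=\norm{\psi-\psi^a}_{H^2}$ therefore obeys $e(t)\le C\int_0^t(\nu e+e^3+\nu^2)$. Hence $e=O(\nu)$ up to $T=S/\nu$, and higher regularity persists. Since $\norm{\psi^a(t)}_{L^2}=\sqrt2\norm{w(\nu t)}_{L^2}+O(\nu)$, the lemma follows.
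\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
{\bf Case 1:} $\re\va=0$, $\va\ne0$ and $\re\vb\ne0$.

After a rotation, $\alpha:=ia_1\in\R\setminus\{0\}$ and $\re b_1<0$. Take $\psi,T$ from Lemma \ref{lem:guide} with $\gamma=a_1-b_1$, and $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[0,2T]$. For large $\Lambda$ put
\[g(x_2)=g_m(x_2)(\Lambda^2-2h^2/\alpha)^{1/2},\qquad\Phi(t,X,\cdot)=\zeta(X)e^{i(t-X/2)\p_2^2}g.\]
Then $i\Phi_t+\p_2^2\Phi=0$, and $\Phi(t,2t,\cdot)=g$ for $t\in[0,T]$. By \eqref{eq:gm}, $\norm g_{\dot B^{1/2}_{2,q}}\les\Lambda m^{1/q-1}+\Lambda^{-1}$. We fix $\Lambda$ so that $\norm\zeta_{L^2}\norm g_{\dot B^{1/2}_{2,q}}\le\delta$ for all large $m$. Multiplying $\psi$ by $e^{-i(\alpha\Lambda^2-1)t}$, we may replace the potential in \eqref{eq:guide} by $\alpha\Lambda^2-2h^2=\lim_m\alpha g^2$.

Following the method of \cite{JMR}, we look for $u=\lambda^{-1/2}U(t,x,\lambda x_1)$, with $U(t,x,\theta)$ periodic in $\theta$ and $\lambda$ a large power of $2$. With $\nabla_\lambda=(\p_\theta,0)+\lambda^{-1}\nabla$, it suffices to solve
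\begin{align}\label{eq:prof}
(i\p_t+\lambda^2\nabla_\lambda^2)U=|U|^2\va\cdot\nabla_\lambda U+U^2\vb\cdot\nabla_\lambda\bar U.
\end{align}
Our approximate solution is
\[U^a=\Phi(t,x_1/\lambda,x_2)+E\,\psi(t,x_1-2\lambda t,x_2),\qquad E=e^{i(\theta-\lambda^2t)}.\]
It is bounded in every $W^{s,\infty}(\R^2\times\T)$, uniformly in $m$ and $\lambda$. Below, $o(1)$ refers to the limit $\lambda\to\infty$ followed by $m\to\infty$, uniformly on $[0,T]$.

We compute the residual of $U^a$ in $H^s(\R^2\times\T)$, for any $s$. The terms containing only $\Phi$ are $O_m(\lambda^{-1/2})$. In the other terms we may, with error $o(1)$, replace $\nabla_\lambda$ by $(\p_\theta,0)$ and $\Phi$ by $\Phi(t,2t,\cdot)=g$. The nonlinearity then becomes
\[E(\alpha g^2+i\gamma|\psi|^2)\psi+ia_1E^2g\psi^2+i(a_1-2b_1)g|\psi|^2-ib_1\bar Eg^2\bar\psi.\]
The first term cancels against the linear part up to $o(1)$. The others have the form $E^jF_j(t,x_1-2\lambda t,x_2)$ with $j\in\{2,0,-1\}$, where $F_j\in C([0,T];H^\infty)$ does not depend on $\lambda$. On the Fourier side, their Duhamel integrals oscillate in time with frequency
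\[(j^2-j)\lambda^2+2(j-1)\lambda\xi_1+|\xi|^2,\]
which tends to infinity in modulus for almost every $\xi$. By the Riemann--Lebesgue lemma and dominated convergence, the Duhamel integral $U^c$ of the whole residual is $o(1)$ in every $H^s$. Hence $U^a-U^c$ solves \eqref{eq:prof} up to $o(1)$ in $H^3$.

Let $U$ solve \eqref{eq:prof} with $U(0)=U^a(0)$, and let $e=U-U^a+U^c$. The vector $\va$ is imaginary and $\nabla_\lambda$ has bounded real coefficients. So the energy method gives
\[\tfrac d{dt}\norm e_{H^3}\le C\norm e_{H^3}+o(1)\]
as long as $\norm e_{H^3}\le1$, with $C$ independent of $m,\lambda$. Since $H^3(\R^2\times\T)\subset W^{1,\infty}$, the solution exists in $H^\infty$ on $[0,T]$, and $U-U^a=o(1)$ in $H^3$. By a Fourier expansion in $\theta$, the restriction of $U-U^a$ to $\theta=\lambda x_1$ is $o(1)$ in $L^2\cap L^\infty$.

The part of $\Phi(T,x_1/\lambda,x_2)$ at frequencies $\sim\lambda$ tends to $0$ in $L^2$. It follows that
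\[\norm{u(T)}_{\dot B^{1/2}_{2,\infty}}\ges\norm{\psi(T)}_{L^2}-o(1).\]
As $\lambda\to\infty$, $\lambda^{-1/2}\norm{P_k[\Phi(0,x_1/\lambda,x_2)]}_{L^2}$ tends to $\norm\zeta_{L^2}\norm{P_kg}_{L^2}$ and is $O_m(\min(1,2^{-k}))$. Thus
\[\norm{u(0)}_{\dot B^{1/2}_{2,q}}\les\norm\zeta_{L^2}\norm g_{\dot B^{1/2}_{2,q}}+\norm{\psi(0)}_{L^2}+o(1)\les\delta.\]
The implicit constants in the last two displays are absolute, so this settles Case 1.

{\bf Case 2:} $\re\va\ne0$.

Here the growth is linear, as in \cite{Miz}, and we use analyticity in place of the energy method. After a rotation, $\re a_1>0$. Take nonzero Schwartz functions $\zeta$ on $\R$ and $\psi_0$ on $\R^2$ with compact Fourier support and $\norm{\psi_0}_{L^2}\le\delta$. Put $\Phi(X)=\Lambda\zeta(X_1)g_m(X_2)$ and
\[\psi(s,X)=\psi_0(X_1-2s,X_2)\exp\Big(a_1\int_0^s|\Phi(X_1-2s',X_2)|^2ds'\Big),\]
so that $\psi_s+2\psi_{X_1}=a_1|\Phi|^2\psi$. Choosing first $\Lambda$ and then $m$ large, we arrange that
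\[\norm{\psi(1)}_{L^2}\ge\delta^{-1},\qquad\Lambda\norm\zeta_{L^2}\norm{g_m}_{\dot B^{1/2}_{2,q}}\le\delta.\]
For a large power $n$ of $2$ let $T=n^4$, $s=t/T$, $X=(x_1/n^4,x_2/n^3)$, $E=e^{i(x_1-t)}$, and
\[u^a=n^{-2}\Phi+n^{-7/2}E\psi+\tfrac i2b_1n^{-15/2}\bar E\Phi^2\bar\psi.\]

For $\rho\ge1$ and $j=0,1$ define
\[\norm f_{(j)}=\norm{f_j^*}_{L^1_\xi}+n^{-7/2}\norm{f_j^*}_{L^2_\xi},\qquad f_j^*=\sup_{0\le t\le T}(1+|\xi|)^je^{(1+\rho-\rho s)|\xi|}|\hat f(t,\xi)|.\]
By Young's inequality these are algebra norms, and they are invariant under conjugation. Integrating the exponential weight gives
\begin{align}\label{eq:CK}
\Big\|e^{-\rho t/T}\int_0^te^{i(t-t')\Delta}e^{\rho t'/T}F(t')dt'\Big\|_{(1)}\le\frac T\rho\norm F_{(0)}.
\end{align}
Expanding the exponential in $\psi$, we see that every product of $\Phi,\psi$, their conjugates, their derivatives in $(s,X)$, and a power of $E$ has norm $O_\rho(1)$.

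Since $L\bar E=-2\bar E$, the terms of order $n^{-15/2}$ in $Lu^a-N(u^a)$ cancel. So for $n$ large in terms of $\rho$,
\[\norm{Lu^a-N(u^a)}_{(0)}\le C_\rho n^{-8},\qquad\norm{u^a}_{(1)}\le C_*n^{-2}.\]
Here $C_*$ does not depend on $\rho$, because $\Phi$ has frequency $O(n^{-3})$. Fix $\rho\gg C_*^2$ and write $u=u^a+e^{\rho t/T}e$ with $e(0)=0$. By \eqref{eq:CK}, the integral equation for $e$ is a contraction on a ball $\norm e_{(1)}\le C_\rho'n^{-4}$.

We obtain a solution $u\in C([0,T];H^\infty)$ with $\norm{u-u^a}_{\en}=O(n^{-1/2})$. For large $n$, the part of $u(T)$ at frequency $\sim1$ has $L^2$ norm $\ges\delta^{-1}$, while $\norm{u(0)}_{\dot B^{1/2}_{2,q}}\les\delta$. This completes the proof.
\end{proof}

\begin{rem}\label{rem:L4}
Let $\va\ne0$ and $\re\va=\re\vb=0$. The construction of Lemma \ref{lem:guide} then has $\re\gamma=0$. So $|w|=|w_0|$, the time $S$ is arbitrary, and $\norm\psi_{L^4_{t,x}}^4\sim S\norm{w_0}_{L^4}^4$ for small $\nu$. Case 1 produces smooth solutions with arbitrarily small $\Hh$ data and arbitrarily large $\norm{|D|^{1/2}u}_{L^4_{t,x}}$. Thus some loss in Lemma \ref{lem:L4} is unavoidable.
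\end{rem}

\end{document}
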